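\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tate}{Tate}

\title{Atkin and Swinnerton-Dyer congruences for meromorphic modular forms via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

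\begin{document}

\begin{abstract}
Congruences of Atkin and Swinnerton-Dyer type were proved for cusp forms by Scholl, for weakly holomorphic forms by Kazalicki and Scholl, and for forms with poles in the upper half-plane by Allen, Long, and Saad. We give a short proof of the last result. It constructs no cohomology group for meromorphic forms. Instead, each congruence is the residue theorem for one differential, built from a weakly holomorphic form of dual weight. The same computation gives the sharper modulus for poles of small order, and does so even when there are nonzero cusp forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

The coefficients of a normalized Hecke eigenform $\sum a(n)q^n$ of weight $k$ on $\SL_2(\Z)$ obey
\[
a(mp^s)-a(p)a(mp^{s-1})+p^{k-1}a(mp^{s-2})=0\qquad(m,s\geq1).
\]
In 1971, Atkin and Swinnerton-Dyer \cite{ASD} reported cusp forms on noncongruence subgroups for which relations of this shape survive modulo $p^{(k-1)s}$. Scholl \cite{Sch85b} proved such congruences in general, with recurrences of order $2\dim S_k$. Kazalicki and Scholl \cite{KS} later allowed poles at the cusps.

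A pole in the upper half-plane determines an elliptic curve, and Zhang \cite{Zhang} made precise conjectures linking the coefficients of the form to the $(k-2)$-th symmetric power of that curve. Allen, Long, and Saad \cite[Theorem 1.1]{ALS} proved a general congruence of this kind using logarithmic de Rham complexes. Bordignon \cite{Bordignon} obtained related results for $X_1(N)$ and for Shimura curves using rigid and log-crystalline cohomology. Both works place the meromorphic forms in a cohomology group with a Frobenius action and a residue sequence. Here we prove the theorem of Allen, Long, and Saad without such a group.

We keep the setting of \cite{ALS}. Let $K$ be a number field, let $N\geq3$ divide $M$, and put $R=\mathfrak o_K[1/M]$. Let $X$ be a smooth projective model over $R$ of the modular curve of a finite index subgroup of $\SL_2(\Z)$. It is given with a finite map $X\to X(N)_R$ that is \'etale over $Y(N)$, and with a section $\infty$ above the standard cusp. Write $Z$ for the cusps and $Y=X\setminus Z$. The completion of $\mathcal O_X$ along $\infty$ is $R[[t]]$, where $q=Dt^\nu$ and $D,\nu\in R^\times$. Fix $k\geq3$ and a finite set $\uu\subset Y(K)$.

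\begin{definition}
Let $p$ be a prime and $K_p$ a completion of $K$ above $p$, with ring of integers $W$. We call $p$ \emph{good} if $p\nmid 2M(k-2)!$, the extension $K_p/\Q_p$ is unramified, and the points of $\uu$ lie in $Y(W)$ and have distinct reductions.
\end{definition}

For a good prime put $r=[K_p:\Q_p]$ and $Q=p^r$, and let $\gamma\in1+pW$ be the solution of $\gamma^\nu=D^{Q-1}$. Each $u\in\uu$ gives an elliptic curve $E_u$ over $W$. Define $\alpha_u,\beta_u$ by $\alpha_u\beta_u=Q$ and $\alpha_u+\beta_u=Q+1-\#E_u(\F_Q)$, and set
\[
P_\uu(T):=\prod_{u\in\uu}\prod_{i=0}^{k-2}\bigl(T-Q\alpha_u^i\beta_u^{k-2-i}\bigr)\in\Z[T].
\]
Let $P_X(T)\in\Z[T]$ be Scholl's polynomial, which is monic of degree $2\dim S_k(X)$ (see Theorem~\ref{thm:KS}). Finally, let $S_k(X,\star\uu,W)$ consist of the meromorphic forms of weight $k$ on $X_{K_p}$ that are holomorphic outside $\uu$, vanish at the cusps, and have $t$-expansion in $W[[t]]$. This includes all such forms with coefficients in $R$. Coefficients with non-integral index are taken to be zero.

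\begin{theorem}\label{thm:main}
Suppose that $\uu$ is nonempty and $p$ is good. Put $d=2\dim S_k(X)+(k-1)\cdot\#\uu$ and write
\[
P_X(T)P_\uu(T)=\sum_{i=0}^dA_iT^i\in\Z[T].
\]
Let $h\geq1$, and let $f=\sum_{n\geq1}a_f(n)t^n\in S_k(X,\star\uu,W)$ have poles of order at most $h$. If $n=mp^s$ with $m\geq1$ and $s\geq0$, then
\begin{equation}\label{eq:main}
\sum_{i=0}^dQ^{(k-1)i}A_i\,\gamma^{(n/Q^i)(Q^i-1)/(Q-1)}\,a_f\Bigl(\frac n{Q^i}\Bigr)\equiv0\pmod{p^{(k-1)s+j}},
\end{equation}
where
\begin{equation}\label{eq:j}
j:=\begin{cases}\min\{k-h,\ p-1\}&\text{if }h\leq k-1,\\ -\ord_p((h-1)!)&\text{if }h\geq k.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
We compare this with \cite[Theorem 1.1]{ALS}, which for empty $\uu$ is Scholl's theorem.
\begin{enumerate}
\item The polynomial is the same. The shift in \cite{ALS} is $k-h$ if $S_k(X)=0$ and $h\leq k-1$, and it is $-\ord_p((h-1)!)$ otherwise. The shift \eqref{eq:j} is never smaller. Indeed, $p\geq k-1$, so the minimum equals $k-h$ unless $h=1$ and $p=k-1$. In that case $k\geq4$, and $S_k(X)\neq0$ by \eqref{eq:dim} below.
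\item The printed statement in \cite{ALS} has three misprints: a factor $r$ in the exponent of the modulus, the sign of $\ord_p((h-1)!)$, and the exponent of the unit $\gamma_p$. We have corrected them to agree with the proof given there. Subsection~\ref{subsec:printed} explains why the corrections are needed.
\end{enumerate}
\end{remark}

\begin{example}\label{ex}
Take $X=X(3)$, $K=\Q$, $k=3$, and $t=q^{1/3}$, so that $\gamma=1$ and $S_3(X)=0$. The weight one form $\vartheta=\sum_{a,b\in\Z}q^{a^2+ab+b^2}$ has a single zero $u\in Y(\Z[1/3])$, and $E_u$ has $j$-invariant $0$. With $\eta$ the Dedekind eta function, let
\[
f=\eta^8/\vartheta=t-14t^4+104t^7-\cdots.
\]
For $p\geq5$ put $a_p=p+1-\#E_u(\F_p)$. After division by $p^3$, the theorem reads
\[
a_f(mp^s)-a_p\,a_f(mp^{s-1})+p\,a_f(mp^{s-2})\equiv0\pmod{p^{2s-1}}.
\]
For instance, $E_u(\F_7)$ contains all the $3$-torsion and so has order $9$. Thus $a_7=-1$, and indeed $104+1\equiv0\pmod7$.
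\end{example}

The proof runs as follows. Fix $n$. The known congruences for forms \emph{without} poles in $Y$ give a weakly holomorphic form $G$ of weight $2-k$ with two properties. Its principal part encodes $n$ and $P_X$, and its $(k-1)$-th derivative is divisible by $n^{k-1}$. So $G$ lifts to a section $\tG$ of $\Sym^{k-2}H^1_{dR}$ that is horizontal modulo $n^{k-1}$. We apply the residue theorem to
\[
\bigl\langle\tG,\ P_\uu(F)f\bigr\rangle,
\]
where $F$ comes from any lift of Frobenius. Since $\tG$ is nearly horizontal, each residue can be computed with whichever lift is most convenient at that point. The residue at $\infty$ is then the sum in \eqref{eq:main}, and all the others vanish to the required order.

The argument uses duality on a curve, Frobenius on $H^1_{dR}$ of an elliptic curve, and Theorem~\ref{thm:KS}. All three belong to the background assumed in \cite{ALS}, and the third is not needed when $S_k(X)=0$. It replaces the two logarithmic complexes of \cite[\S\S3--4]{ALS}, their hypercohomology and its Frobenius structure, the residue sequence, and the spectral sequences that compare them with meromorphic forms.

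The individual tools are familiar. In level one, the duality between weights $k$ and $2-k$, and the expression of coefficients of meromorphic forms as values of weakly holomorphic forms, appear in \cite{AKN} and \cite{DJ}. Prescribing principal parts by Serre duality follows Borcherds \cite{Borcherds}. The lift $\tG$ is the algebraic form of Bol's identity, as in \cite[\S2]{Sch85b}. Lemma~\ref{lem:lift} uses the usual homotopy between two lifts of Frobenius, and its exponent is the number $\langle k-1\rangle$ of \cite{KS}. Lemma~\ref{lem:pole} is an explicit form of the pole reduction and residue calculation of \cite[Proposition 4.1 and Lemma 3.3]{ALS}, the former going back to \cite{AKR}. Our contribution is the reduction by duality that connects these tools.

Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:dual} constructs $G$ and $\tG$, and Section~\ref{sec:local} contains two local computations. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:discussion} contains complements.

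\section{Background on weakly holomorphic modular forms}\label{sec:background}

From now on $p$ is good and $X$ is regarded as a curve over $W$. Put $w=k-2$, so that $w!\in W^\times$, and put $\partial=q\frac d{dq}=\nu^{-1}t\frac d{dt}$.

\subsection{Algebraic theory}

For the following facts see \cite[Appendix 1]{Katz} and \cite[\S4]{KS}. Let $E/Y$ be the pullback of the universal elliptic curve. The bundle $\E=H^1_{dR}(E/Y)$ has the Gauss--Manin connection $\nabla$, a horizontal perfect alternating pairing, and the Hodge line bundle $\bo\subset\E$. The connection induces the Kodaira--Spencer isomorphism $\bo\to(\E/\bo)\otimes\Omega^1_Y$.

The completion of $\mathcal O_X$ along a cusp $x$ is $W_x[[t_x]]$, with $W_x/W$ finite unramified. After an unramified enlargement of $W_x$, which is unnecessary at $\infty$, the curve $E$ over $W_x((t_x))$ is $\Tate(q)$. Here $q=D_xt_x^{\nu_x}$ with $D_x,\nu_x\in W_x^\times$. Over this ring $\E$ has a canonical basis $\omega,\xi$. With a suitable sign for the pairing,
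\[
\nabla\omega=\xi\,\frac{dq}q,\qquad\nabla\xi=0,\qquad\langle\xi,\omega\rangle=1.
\]
The generators $\omega$ extend $\bo$ to a line bundle of positive degree on $X$. Cusp forms of weight $k$ are the sections of $\bo^w\otimes\Omega^1_X$, so Riemann--Roch gives
\begin{equation}\label{eq:dim}
\dim S_k(X)=(k-2)\deg\bo+\operatorname{genus}(X)-1\geq k-3.
\end{equation}

Near $\infty$ we write forms of weights $k$ and $2-k$ as $g(t)\,\omega^w\frac{dq}q$ and $G(t)\,\omega^{-w}$, and we identify them with their expansions. The special fiber of $X$ is integral. Hence a form with poles only along $Z\cup\uu$ is integral, or is divisible by a given power of $p$, exactly when its $t$-expansion is. This is the $q$-expansion principle.

Let $\V=\Sym^w\E$, with filtration $\Fil^a=\bo^a\cdot\Sym^{w-a}\E$. We set $\Fil^a=\V$ for $a\leq0$ and $\Fil^a=0$ for $a>w$. Then $\Fil^w=\bo^w$ and $\nabla\Fil^a\subset\Fil^{a-1}\otimes\Omega_Y^1$. The pairing on $\E$ induces a horizontal perfect pairing on $\V$ with $\langle\xi^w,\omega^w\rangle=1$. Under it $\Fil^1$ is orthogonal to $\Fil^w$, and it identifies $\V/\Fil^1$ with $\bo^{-w}$.

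\subsection{\texorpdfstring{$p$-adic theory}{p-adic theory}}\label{subsec:padic}

Put $\Sigma=Z\cup\uu$, and let $B$ be the $p$-adic completion of the coordinate ring of the affine curve $X\setminus\Sigma$. For $x\in\Sigma$, let $B_x$ be the $p$-adic completion of $W_x((z))$. Here $z$ is a local parameter along $x$, and $W_x=W$ if $x\in\uu$. Let $\Res_x$ denote the coefficient of $dz/z$. The residue theorem on $X_{K_p}$ extends by continuity to every $\Theta\in B\otimes\Omega^1_Y$. In particular, for any integer $a$,
\begin{equation}\label{eq:residue}
\Res_x\Theta\in p^aW_x\ \text{ for all }x\in\Sigma\setminus\{\infty\}\quad\Longrightarrow\quad\Res_\infty\Theta\in p^aW.
\end{equation}

A \emph{lift of Frobenius} on $B$ or $B_x$ is a continuous $W$-algebra endomorphism $\phi$ with $\phi(b)\equiv b^Q\pmod p$. By smoothness, $B$ has one. Any lift on $B$ extends to $B_x$: modulo each power of $p$ it extends to the local ring at the generic point, and then to Laurent series by substituting $\phi(z)$ for a local equation $z$ of $x$.

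We write $\E(C)$, $\V(C)$, and $\Fil^a(C)$ for the sections over a ring $C$, and $\nabla_z$ for the covariant derivative along $d/dz$. Since $H^1_{dR}$ is crystalline cohomology, the $Q$-power Frobenius isogeny gives a $\phi$-linear endomorphism $F_\phi$ of $\E(C)$ for each lift $\phi$ on $C$. It is compatible with the maps $B\to B_x$ and has the following standard properties (see \cite{KatzDwork}, \cite[Appendix 2]{Katz}, and \cite[\S3]{Sch85b}).
\begin{enumerate}
\item[(F1)] The map $F_\phi$ is horizontal, and $F_\phi(\bo)\subset p\E$.
\item[(F2)] If $\phi,\phi'$ are lifts on $B_x$ and $\delta=\phi(z)-\phi'(z)\in pB_x$, then
\[
F_\phi(v)=\sum_{i\geq0}\frac{\delta^i}{i!}F_{\phi'}(\nabla_z^iv).
\]
\item[(F3)] At a cusp $x$, let $F_x$ come from the lift $\phi_x$ with $\phi_x(q)=q^Q$, which sends $t_x$ to a constant multiple of $t_x^Q$. Then $F_x(\omega)=Q\omega$.
\item[(F4)] At $u\in\uu$, let $F_u$ come from the lift $z\mapsto z^Q$. Then $F_u$ preserves $\E(W[[z]])$, and modulo $z$ it has eigenvalues $\alpha_u,\beta_u$.
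\end{enumerate}
Extend $F_\phi$ multiplicatively to $\V$, and to $\V$-valued differentials by $F_\phi(v\,db)=F_\phi(v)\,d\phi(b)$. Then $F_\phi\nabla=\nabla F_\phi$, and (F2) holds on $\V$ by the Leibniz rule. Since $p$ divides $d\phi(b)$, (F1) gives
\begin{equation}\label{eq:div}
F_\phi(\Fil^a)\subset p^a\V,\qquad F_\phi(\Fil^w\otimes\Omega^1)\subset p^{k-1}\V\otimes\Omega^1.
\end{equation}
At a cusp, (F3) gives
\begin{equation}\label{eq:cusp}
F_x\Bigl(b\,\omega^w\frac{dq}q\Bigr)=Q^{k-1}\phi_x(b)\,\omega^w\frac{dq}q.
\end{equation}
As $\phi_\infty(t)=\gamma t^Q$, the map $F_\infty$ acts on expansions of weight $k$ by
\[
(\Phi g)(t):=Q^{k-1}g(\gamma t^Q).
\]
The left side of \eqref{eq:main} is exactly the coefficient of $t^n$ in $P_X(\Phi)P_\uu(\Phi)f$.

The last result that we quote does not involve $\uu$.

\begin{theorem}[Scholl \cite{Sch85a,Sch85b}, Kazalicki--Scholl {\cite[\S\S4--6]{KS}}]\label{thm:KS}
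There is a monic $P_X\in\Z[T]$ of degree $2\dim S_k(X)$ with the following property. Suppose that $g=\sum a_g(l)t^l\in H^0(X\setminus\infty,\bo^w\otimes\Omega^1_X)$ satisfies $a_g(l)\in l^{k-1}W$ for all $l\leq0$. Then for every $n\geq1$, the coefficient of $t^n$ in $P_X(\Phi)g$ lies in $n^{k-1}W$.
\end{theorem}

\begin{remark}
The congruences are displayed in \cite{KS} for $r=1$, but the theory there is set up over any $W$. The form $g$ is weakly exact, so it has a class in the free $W$-module $DR(X,k)$ of rank $2\dim S_k(X)$. This module has a semilinear Frobenius $\varphi$, and $\varphi^r$ acts on expansions as $\Phi$ modulo $\partial^{k-1}W((t))$. One takes $P_X=\det(T-\varphi^r)$. Equivalently, $P_X(T^r)$ is the characteristic polynomial of $\varphi$ when $X$ is viewed over $\Z_p$.

The coefficients of $P_X$ are integers by the trace formula of \cite{Sch85a}, applied as in \cite[Proposition 4.4]{Sch85b}. That formula writes $\det(1-T\varphi^r)$ as $\prod_yL_y(T^{\deg y})^{-1}$, taken over the closed points of $X_{\F_Q}$. Here $L_y(T)=\prod_{i=0}^w(1-\alpha_y^i\beta_y^{w-i}T)$ for $y\in Y$, with $\alpha_y,\beta_y$ the Frobenius eigenvalues of $E_y$, and $L_y(T)=1\pm T$ at a cusp. The proof in \cite{ALS} draws on Scholl's results in the same generality.
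\end{remark}

\section{A modular form of dual weight}\label{sec:dual}

Fix $n\geq1$ and put $e=(k-1)\ord_p(n)$. For $a,b\in W((t))$, let $\{a,b\}$ be the constant term of $ab$, so that $\Res_\infty(ab\,dq/q)=\nu\{a,b\}$. Define $\pi\in t^{-1}W[t^{-1}]$ by
\begin{equation}\label{eq:pi}
\{\pi,g\}=\text{the coefficient of $t^n$ in }P_X(\Phi)g\qquad\text{for all }g\in W((t)).
\end{equation}
Thus $\pi$ is a $W$-linear combination of the monomials $Q^{(k-1)i}t^{-n/Q^i}$ with $Q^i\mid n$. In particular,
\begin{equation}\label{eq:dpi}
\partial^{k-1}\pi\equiv0\pmod{p^e}.
\end{equation}

We first realize $\pi$, modulo $p^e$, as a principal part.

\begin{lemma}\label{lem:G}
There is a form $G\in H^0(X\setminus\infty,\bo^{-w})$ whose principal part at $\infty$ is congruent to $\pi$ modulo $p^e$. It satisfies $\partial^{k-1}G\equiv0\pmod{p^e}$.
\end{lemma}

\begin{proof}
The bundle $\bo^{-w}$ has negative degree on each fiber. Serre duality therefore gives $H^1(X,\bo^w\otimes\Omega^1_X)=0$ and $H^1(X,\bo^{-w})=\Hom(S_k(X,W),W)$. As $X\setminus\infty$ is affine, we get an exact sequence
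\[
H^0(X\setminus\infty,\bo^{-w})\longrightarrow t^{-1}W[t^{-1}]\longrightarrow\Hom(S_k(X,W),W)\longrightarrow0.
\]
The first map takes principal parts, and the second is $\rho\mapsto\{\rho,\cdot\}$. By Theorem~\ref{thm:KS}, the image of $\pi$ is divisible by $p^e$. By surjectivity, $\pi-p^e\rho$ maps to zero for some $\rho$, and so it is the principal part of a form $G=\sum a_G(l)t^l$.

By \eqref{eq:dpi}, it remains to show that $p^e\mid l^{k-1}a_G(l)$ for $l\geq1$. Since $H^1(X,\bo^w\otimes\Omega^1_X)=0$, there is a form
\[
g=l^{k-1}t^{-l}+O(t)\in H^0(X\setminus\infty,\bo^w\otimes\Omega^1_X).
\]
The differential $Gg$ is regular away from $\infty$, so
\[
0=\{G,g\}\equiv l^{k-1}a_G(l)+\{\pi,g\}\pmod{p^e}.
\]
The last term is divisible by $p^e$, again by Theorem~\ref{thm:KS}.
\end{proof}

\begin{remark}
If $S_k(X)=0$, then $P_X=1$ and Theorem~\ref{thm:KS} can be avoided. Take $G=t^{-n}+O(1)$. The weight $k$ form $\partial^{k-1}G$ is then determined by its principal part, so it is $(-n/\nu)^{k-1}$ times the integral form $t^{-n}+O(t)$.
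\end{remark}

Next we turn $G$ into a section of $\V$ that is horizontal modulo $p^e$.

\begin{lemma}\label{lem:tG}
There is a section $\tG\in H^0(Y,\V)$ with image $G$ in $\V/\Fil^1=\bo^{-w}$ such that
\[
\nabla\tG\in p^eH^0(Y,\Fil^w\otimes\Omega^1_Y).
\]
\end{lemma}

\begin{proof}
The map $\nabla:\Fil^1\to(\V/\Fil^w)\otimes\Omega^1$ is bijective, both over $Y$ and over $W((t))$. Indeed, on $\Fil^a/\Fil^{a+1}$ it is $a$ times the Kodaira--Spencer isomorphism, and $1\leq a\leq w<p$. Hence $G$ has a unique lift $\tG$ with $\nabla\tG\in\Fil^w\otimes\Omega^1$. At $\infty$ we have the telescoping sum
\[
\nabla\Bigl(\sum_{i=0}^w\frac{(-1)^i}{i!}(\partial^iG)\,\omega^i\xi^{w-i}\Bigr)=\frac{(-1)^w}{w!}(\partial^{k-1}G)\,\omega^w\frac{dq}q.
\]
By uniqueness, this is the expansion of $\nabla\tG$. Now apply Lemma~\ref{lem:G} and the $q$-expansion principle.
\end{proof}

\section{Two local computations}\label{sec:local}

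Let $f$, $h$, and $j$ be as in Theorem~\ref{thm:main}. By the $q$-expansion principle, $f$ is a section of $\bo^w\otimes\Omega^1_X(h\uu)$ over $W$. On $Y$ we view it as a differential with values in $\Fil^w$. Put $c=\min\{k-1,p-1\}$, and note that $j\leq c$.

The first lemma measures the effect of changing the lift of Frobenius.

\begin{lemma}\label{lem:lift}
Let $x\in\Sigma$, and let $F,F'$ come from two lifts $\phi,\phi'$ on $B_x$. For every $P\in W[T]$ we have
\[
P(F)f-P(F')f\in\nabla\bigl(p^c\,\V(B_x)\bigr).
\]
\end{lemma}

\begin{proof}
With $\delta=\phi(z)-\phi'(z)$, define a $W$-linear map $H:\V(B_x)\,dz\to\V(B_x)$ by
\[
H(v\,dz)=\sum_{i\geq1}\frac{\delta^i}{i!}F'(\nabla_z^{i-1}v).
\]
The series converges because $p$ is odd. Differentiating term by term and using (F2) twice gives
\[
\nabla H(v\,dz)=F(v)\,d\delta+\bigl(F(v)-F'(v)\bigr)\,d\phi'(z)=(F-F')(v\,dz).
\]
Consequently, for $a\geq1$,
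\[
F^af-F'^af=\sum_{b=0}^{a-1}F^{a-1-b}(F-F')F'^bf=\nabla\sum_{b=0}^{a-1}F^{a-1-b}H(F'^bf).
\]
For $b\geq1$, the form $F'^bf$ is divisible by $p^{k-1}$ by \eqref{eq:div}. So it suffices to show that $p^c$ divides $H(f)$.

Write $f=v\,dz$ with $v\in\Fil^w(B_x)$. Then $\nabla_z^{i-1}v\in\Fil^{k-1-i}(B_x)$. If $i<p$, the $i$-th term of $H(f)$ is divisible by $p^{k-1}$ by \eqref{eq:div}. If $i\geq p$, it is divisible by $p^{p-1}$, since $\ord_p(p^i/i!)\geq i-\frac{i-1}{p-1}\geq p-1$.
\end{proof}

The second lemma shows that $P_\uu(F_u)$ removes the pole at $u$, up to an exact form.

\begin{lemma}\label{lem:pole}
For $u\in\uu$ we have $P_\uu(F_u)f=\nabla v+f_0$, where
\[
v\in\Fil^1(B_u)+p^j\V(B_u)\qquad\text{and}\qquad(h-1)!\,f_0\in\V(W[[z]])\,dz.
\]
\end{lemma}

\begin{proof}
Write $f=y\,z^{-h}dz$ with $y\in\Fil^w(W[[z]])$. Integrating by parts $h-1$ times gives
\begin{equation}\label{eq:reduce}
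f=\nabla g+\frac{\nabla_z^{h-1}y}{(h-1)!}\,\frac{dz}z,\qquad g=-\sum_{i=1}^{h-1}\frac{(h-1-i)!}{(h-1)!}\,z^{i-h}\,\nabla_z^{i-1}y.
\end{equation}
For $y'\in\V(W[[z]])$ we have $F_u(y'\,dz/z)=QF_u(y')\,dz/z$. By (F4), the characteristic polynomial of $QF_u$ on $\V(W[[z]])/z$ divides $P_\uu$. By the Cayley--Hamilton theorem, $P_\uu(F_u)$ therefore sends the logarithmic term in \eqref{eq:reduce} to a form $f_0$ of the required kind.

Put $v=P_\uu(F_u)g$. Then $(h-1)!\,v\in\V(B_u)$, which settles the case $h\geq k$. If $h\leq k-1$, then $(h-1)!$ is a unit and $g\in\Fil^{k-h}(B_u)\subset\Fil^1(B_u)$. By \eqref{eq:div}, $p^{k-h}$ divides $F_ug$. Hence $v\in P_\uu(0)g+p^{k-h}\V(B_u)$, and $j\leq k-h$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.1}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e$, $\pi$, $G$, and $\tG$ be attached to $n=mp^s$ as in Section~\ref{sec:dual}. Choose any lift of Frobenius $\phi$ on $B$, and put
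\[
\Theta=\bigl\langle\tG,\ P_\uu(F_\phi)f\bigr\rangle\in B\otimes\Omega^1_Y.
\]
We compute the residues of $\Theta$ modulo $p^{e+j}$.

Exact differentials have no residue, and $\Fil^w$ is orthogonal to $\Fil^1$. So for every $x\in\Sigma$, Lemma~\ref{lem:tG} gives
\begin{equation}\label{eq:parts}
\Res_x\langle\tG,\nabla v\rangle=-\Res_x\langle\nabla\tG,v\rangle\in p^{e+j}W_x\qquad\text{if }v\in\Fil^1(B_x)+p^j\V(B_x).
\end{equation}
By Lemma~\ref{lem:lift} and \eqref{eq:parts}, we may replace $F_\phi$ by the local operator $F_x$:
\[
\Res_x\Theta\equiv\rho_x:=\Res_x\bigl\langle\tG,\ P_\uu(F_x)f\bigr\rangle\pmod{p^{e+j}}.
\]

If $x\in\uu$, then $\tG$ is regular at $x$. Lemma~\ref{lem:pole} and \eqref{eq:parts} give $\rho_x\equiv0\pmod{p^{e+j}}$.

If $x$ is a cusp, then $f$ vanishes at $x$. By \eqref{eq:cusp}, $P_\uu(F_x)f=b_x\,\omega^w\frac{dq}q$ with $b_x\in t_xW_x[[t_x]]$, and so $\rho_x=\Res_x(Gb_x\,dq/q)$. For $x\neq\infty$ the form $G$ is regular at $x$, and $\rho_x=0$.

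The residue theorem \eqref{eq:residue} now gives
\[
\{G,P_\uu(\Phi)f\}=\nu^{-1}\rho_\infty\equiv0\pmod{p^{e+j}}.
\]
Since $\uu$ is nonempty, $p^{k-1}$ divides $P_\uu(0)$. It also divides $\Phi$, so $P_\uu(\Phi)f\in p^{k-1}tW[[t]]$. The principal part of $G$ is $\pi$ modulo $p^e$, and $j\leq k-1$. Therefore
\[
\{\pi,P_\uu(\Phi)f\}\equiv0\pmod{p^{e+j}}.
\]
By \eqref{eq:pi}, the left side is the coefficient of $t^n$ in $P_X(\Phi)P_\uu(\Phi)f$, which is the sum in \eqref{eq:main}. As $e\geq(k-1)s$, the theorem follows.
\end{proof}

\section{Examples and further remarks}\label{sec:discussion}

\subsection{The printed statement}\label{subsec:printed}

We explain the three corrections to \cite[Theorem 1.1]{ALS}.

The second case of the shift is printed as $+\ord_p((h-1)!)$, whereas \cite[Corollary 4.2]{ALS} has a minus sign. No nonzero polynomial works with a shift that is always nonnegative. To see this, take the setting of Example~\ref{ex} and suppose that $A_i\neq0$. Since $X\setminus\{u\}$ is affine, any finitely many coefficients of a form in $S_3(X,\star u,\Z[1/3])$ can be prescribed. For $n=p^s$ with $s\geq i$, choose a form congruent to $t^{n/p^i}$ modulo $t^{n+1}$. The sum in \eqref{eq:main} is then $p^{2i}A_i$, which is not divisible by $p^{2s}$ when $s$ is large.

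The modulus is printed as $p^{r(k-1)s+j}$, whereas \cite[Proposition 3.5]{ALS} has $p^{(k-1)s+j}$. The former is right for the index $mp^{rs}$, by \eqref{eq:main}. For the index $mp^s$ it fails for the polynomial $P_XP_\uu$ used in \cite{ALS}. Indeed, Example~\ref{ex} gives $a_f(49)\equiv-111\pmod{7^3}$, so $a_f(49)$ is a $7$-adic unit. View the same $f$ over a cubic field in which $7$ is inert, and take $m=1$ and $s=2$. The sum in \eqref{eq:main} is $A_0a_f(49)=7^9a_f(49)$, while the printed modulus is $7^{14}$.

Finally, \cite{ALS} uses a semilinear substitution $t\mapsto\gamma_pt^p$, whose $r$-th iterate is our $t\mapsto\gamma t^Q$. The unit in \eqref{eq:main} is obtained by iterating that substitution. If $\gamma_p\in\Z_p$, it equals $\gamma_p^{(n/Q^i)(Q^i-1)/(p-1)}$. The printed exponent has $n$ in place of $n/Q^i$. With the corrected exponent, rescaling $t$ by a unit multiplies all terms of \eqref{eq:main} by the same unit, as it should. When $D=1$ there is no difference.

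\subsection{Shorter recurrences}

The proof uses only two properties of $P_\uu$. The operator $P_\uu(QF_u)$ kills the residue of the logarithmic term in \eqref{eq:reduce} at each pole, and $P_\uu(0)\in p^jW$. For a given $f$, any polynomial over $W$ with these two properties may replace $P_\uu$.

For instance, let $p\equiv1\pmod3$ in Example~\ref{ex}, and let $\mu_p$ be the unit root of $T^2-a_pT+p$. The residue of $f$ spans the Hodge line of $H^1_{dR}(E_u/\Z_p)$. This is an eigenline for an automorphism of $E_u$ of order $3$, so Frobenius preserves it, and acts on it by $p/\mu_p$ in view of (F1). Using the polynomial $T-p^2/\mu_p$, we obtain
\[
a_f(mp^s)\equiv\mu_p\,a_f(mp^{s-1})\pmod{p^{2s}},
\]
a relation of the type found in \cite[Corollary 1.2]{ALS}. For $p=7$ we have $\mu_7\equiv6\equiv104\pmod{49}$.

\begin{thebibliography}{AKN97}

\bibitem[AKR09]{AKR} T.~G. Abbott, K.~S. Kedlaya, and D.~Roe, \emph{Bounding Picard numbers of surfaces using $p$-adic cohomology}, Arithmetic, Geometry and Coding Theory (AGCT 2005), S\'emin. Congr. \textbf{21}, Soc. Math. France, 2009, 125--159.

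\bibitem[ALS25]{ALS} M.~Allen, L.~Long, and H.~Saad, \emph{Atkin and Swinnerton-Dyer congruences for meromorphic modular forms}, arXiv:2511.05718 (2025).

\bibitem[AKN97]{AKN} T.~Asai, M.~Kaneko, and H.~Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Paul. \textbf{46} (1997), 93--101.

\bibitem[ASD71]{ASD} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. \textbf{19}, Amer. Math. Soc., 1971, 1--25.

\bibitem[Bor99]{Borcherds} R.~E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Bor26]{Bordignon} P.~Bordignon, \emph{A $p$-adic cohomological approach to congruences of meromorphic modular forms}, arXiv:2601.12157 (2026).

\bibitem[DJ08]{DJ} W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.

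\bibitem[Kat73a]{Katz} N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular Functions of One Variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Kat73b]{KatzDwork} N.~M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp.~409, Lecture Notes in Math. \textbf{317}, Springer, 1973, 167--200.

\bibitem[KS16]{KS} M.~Kazalicki and A.~J. Scholl, \emph{Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7097--7117. Section numbers refer to arXiv:1301.5876.

\bibitem[Sch85a]{Sch85a} A.~J. Scholl, \emph{A trace formula for $F$-crystals}, Invent. Math. \textbf{79} (1985), 31--48.

\bibitem[Sch85b]{Sch85b} A.~J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985), 49--77.

\bibitem[Zha25]{Zhang} P.~Zhang, \emph{Elliptic curves and Fourier coefficients of meromorphic modular forms}, arXiv:2510.23200 (2025).

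\end{thebibliography}

\end{document}
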